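\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\mmr}{\mathsf{R}^*}
\newcommand{\mred}{\mathsf{Red}}
\newcommand{\corr}{\mathsf{Corr}}
\newcommand{\Bs}{\mathsf{B}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
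\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Universal coding, Bayes risk, and the Wills functional up to dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the minimax regret of universal coding for Gaussian distributions whose mean lies in a compact set $A \subset \R^n$, that is, the logarithm of the Wills functional.
  Mourtada determined this quantity up to a constant factor.
  We first show that it equals, after optimizing over priors on $A$, a mutual information plus between one half and one times an integrated Bayes risk; both coefficients are optimal.
  The upper bound rests on a comparison theorem between strongly log-concave exponential families and the Gaussian channel.
  We then deduce that an explicit majorizing measure functional lies between the regrets of $A$ and of $4A$.
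  The universal constant thus moves from the regret to the set, without any convexity assumption.
  We also show that the earlier formula, based on local Gaussian widths and covering numbers, does not have this precision, and we give a weighted version that does.
  At small scales, we obtain that the Gaussian width is at most the largest integrated Bayes risk, with the optimal constant $1$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper asks how precisely the geometry of a Gaussian model determines the cost of coding against it in the worst case.
We approach the question through Bayesian estimation at varying noise levels.

\paragraph{Gaussian setting and minimax regret.}

Let $p_\theta$ be the density of $\mathcal N (\theta, I_n)$, and let $A \subset \R^n$ be nonempty and compact.
A probability density $q$ on $\R^n$ assigns the code-length $- \log q (y)$ to a sequence $y$.
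The \emph{minimax regret} measures how well a single density can compete with all $p_\theta$, $\theta \in A$, on all sequences.
By a theorem of Shtarkov~\cite{shtarkov}, it is given by
\begin{equation}
  \label{eq:shtarkov}
  \mmr (A)
  = \inf_q \sup_{y \in \R^n} \log \frac{\max_{\theta \in A} p_\theta (y)}{q (y)}
  = \log \int_{\R^n} \max_{\theta \in A} p_\theta (y) \, \di y \, .
\end{equation}
Mourtada~\cite{mourtada} observed that $e^{\mmr (A)}$ is the Wills functional of $A/\sqrt{2\pi}$, which for a convex body is the sum of its intrinsic volumes.
His main quantitative result~\cite[Theorem~4.2]{mourtada} is
\begin{equation}
  \label{eq:mourtada}
  \mmr (A)
  \leq \inf_{r > 0} \big\{ w_A (r) + \log N (A, r) \big\}
  \leq 600 \, \mmr (A) \, ,
\end{equation}
where $w_A (r)$ is the local Gaussian width and $N (A, r)$ the covering number at scale $r$.
Combined with the Majorizing Measure theorem, this yields a purely metric description of $\mmr (A)$, again up to a universal factor.

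\paragraph{Constant factors and dilations.}

An estimate up to a factor determines the Wills functional only up to a power.
A stronger requirement on a functional $G$ is that
\begin{equation}
  \label{eq:dilation}
  \mmr (A) \leq G (A) \leq \mmr (C A)
\end{equation}
for a universal $C \geq 1$.
This implies an estimate up to a factor, because $\mmr (C A) \leq C \, \mmr (A)$, and it is often much more precise.
For instance, if $A$ has positive volume, then $\mmr (t A) \to \infty$ as $t \to \infty$ while $\mmr (C t A) - \mmr (t A)$ stays bounded.
In statistical terms, \eqref{eq:dilation} gives the exact regret at a noise level that is changed by a bounded factor.
We will see in Section~\ref{sec:counterexample} that the functional in~\eqref{eq:mourtada} does not satisfy~\eqref{eq:dilation}.

\paragraph{Summary of contributions.}

Given a probability measure $\nu$ on $A$ (a \emph{prior}), let $\Theta \sim \nu$ and $Z \sim \mathcal N (0, I_n)$ be independent.
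Define the mutual information and the Bayes risk at signal strength $s$ by
\begin{equation*}
  I_\nu (s) = I (\Theta ; s \Theta + Z) \, ,
  \qquad
  M_\nu (s) = \E \big\| \Theta - \E [\Theta \mid s \Theta + Z] \big\|^2 \, .
\end{equation*}
Our main result is a two-sided bound with optimal constants.

\begin{theorem}[see Theorem~\ref{thm:bayes}]
  \label{thm:short-bayes}
  For every compact $A \subset \R^n$,
  \begin{equation*}
    \sup_\nu \bigg\{ I_\nu (1) + \frac12 \int_1^\infty M_\nu (s) \, \di s \bigg\}
    \leq \mmr (A)
    \leq \sup_\nu \bigg\{ I_\nu (1) + \int_1^\infty M_\nu (s) \, \di s \bigg\} \, .
  \end{equation*}
  Neither of the coefficients $1/2$ and $1$ in front of the integrals can be improved.
\end{theorem}

The two sides differ only in their second term, and by a factor of $2$.
From this we derive a characterization of the form~\eqref{eq:dilation} that involves nothing but distances.

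\begin{theorem}[see Theorem~\ref{thm:metric}]
  \label{thm:short-metric}
  For every compact $A \subset \R^n$,
  \begin{equation*}
    \mmr (A)
    \leq \inf_\mu \sup_{\theta \in A} \int_0^1 - \log \bigg( \int_A e^{- \norm{\theta - u}^2 / (2 \sigma^2)} \mu (\di u) \bigg) \di \sigma
    \leq \mmr (4 A) \, ,
  \end{equation*}
  where $\mu$ ranges over probability measures on $A$.
  The first inequality is asymptotically attained.
\end{theorem}

Theorem~\ref{thm:short-bayes} also gives~\eqref{eq:mourtada} with $15$ in place of $600$ (Corollary~\ref{cor:fifteen}).
To reach the precision~\eqref{eq:dilation} with the ingredients of~\eqref{eq:mourtada}, one should let each piece of the cover carry its own width.

\begin{theorem}[see Theorem~\ref{thm:cover}]
  There is a universal constant $C$ such that, for every compact $A \subset \R^n$,
  \begin{equation*}
    \mmr (A)
    \leq \inf_{A = A_1 \cup \dots \cup A_N} \log \sum_{i=1}^N e^{w (A_i)}
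    \leq \mmr (C A) + \log 2 \, .
  \end{equation*}
\end{theorem}

Shrinking the set turns these results into statements about the Gaussian width $w (A)$.
In particular (Corollary~\ref{cor:width}),
\begin{equation}
  \label{eq:width-intro}
  w (A) \leq \sup_\nu \int_0^\infty M_\nu (s) \, \di s \leq 2 \, w (A) \, .
\end{equation}
The second inequality is due to Zadik~\cite{zadik}.
The first one, whose constant is optimal, was to our knowledge only known up to a universal factor.

\paragraph{Organization.}

Section~\ref{sec:bayes} recalls the tools we use and states the Bayesian bounds.
Section~\ref{sec:metric} contains the comparison theorem, the metric characterizations and an application to intrinsic volumes.
The examples of Section~\ref{sec:examples} show which constants are optimal, and identify those we were unable to determine.
The three main theorems are proved in Section~\ref{sec:proofs}.

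\paragraph{Related work.}

Our starting point is~\cite{mourtada}.
Mourtada~\cite{mourtada26} has since characterized Gaussian small ball probabilities and individual intrinsic volumes of symmetric convex bodies, up to universal constants, through local widths and covering numbers.
For intrinsic volumes he combines~\eqref{eq:mourtada} with ultra-log-concavity, a device that we reuse in Section~\ref{sec:intrinsic}.
Dospolova, Germanskov and Zaporozhets~\cite{dgz} relate the growth exponent of the Wills functional of a general set to its metric entropy.

The Majorizing Measure theorem is due to Fernique~\cite{fernique} and Talagrand~\cite{talagrand}.
Liu~\cite{liu25} recast it in terms of a rate-distortion integral, and we borrow his use of minimax duality to pass from priors to majorizing measures.
Bounds of a similar type for entropic optimal transport and for soft maxima appear in~\cite{liu26,chu}.
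Pathak and Zhivotovskiy~\cite{pz} and Zadik~\cite{zadik} expressed the Gaussian width as the integrated risk of least squares, and Zadik compared this risk with the Bayes risk to reprove Talagrand's theorem.
The lower bound of Theorem~\ref{thm:short-bayes} is a truncated form of their argument, preceded by Jensen's inequality.
In~\cite{zadik} the converse direction comes from the chaining upper bound, which costs a universal factor.
Our upper bound uses no chaining, and its proof is the main new ingredient of this paper.

That proof interpolates between redundancy and regret along a quantity which is, up to normalization, the Augustin--Csisz\'ar information~\cite{csiszar,nakiboglu}.
Its derivative is controlled by Theorem~\ref{thm:comparison}.
The latter is related to the entropic Kneser--Poulsen theorem of Aishwarya and Li~\cite{al}, by which contracting the input of a Gaussian channel decreases the mutual information.
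In our case the contraction depends on the observations, and arises from stochastic localization~\cite{eldan} in the form described in~\cite{em}.

\paragraph{Notation.}

We write $\norm{\cdot}$ for the Euclidean norm, $B (\theta, r)$ for the closed ball and $B_2^n = B (0, 1)$.
The letters $Z, Z'$ denote independent standard Gaussian vectors, independent of all other variables.
We set $w (A) = \E \sup_{\theta \in A} \ip{\theta}{Z}$ and $w_A (r) = \sup_{\theta \in A} w (A \cap B (\theta, r))$, and $N (A, r)$ is the least number of balls of radius $r$ centered in $A$ that cover $A$.
For random variables $X, V$, we let $\mmse (X \mid V) = \E \norm{X - \E [X \mid V]}^2$.
Logarithms are natural and $\kl$ is the relative entropy.
Sets are nonempty and compact.
This loses nothing, since $\mmr$ is unchanged by taking closures and is infinite on unbounded sets.

\section{Minimax regret and Bayesian estimation}
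\label{sec:bayes}

\subsection{Background on the regret and the Gaussian channel}
\label{sec:background}

By~\eqref{eq:shtarkov}, the set function $e^{\mmr}$ is increasing and subadditive under unions, and $\mmr (A)$ is the supremum of $\mmr$ over finite subsets of $A$.
We use the following further facts, all of which can be found in~\cite[Sections~2.3, 3 and~5.3]{mourtada}.
If $A \subset B (\theta, r)$, then
\begin{equation}
  \label{eq:width-bounds}
  w (A) - r^2 / 2 \leq \mmr (A) \leq w (A) \, ;
\end{equation}
the upper bound is McMullen's inequality~\cite{mcmullen} and the lower bound is from~\cite{ahy}.
In particular, $\mmr (t A) / t \to w (A)$ as $t \to 0$.
The map $t \mapsto \mmr (t A)$ is non-decreasing and $t \mapsto \mmr (t A) / t$ is non-increasing.
If $\vol_n (A) > 0$, then as $t \to \infty$,
\begin{equation}
  \label{eq:large-scale}
  \mmr (t A) = \log \vol_n \big( t A / \sqrt{2\pi} \big) + o (1) \, .
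\end{equation}

The I-MMSE identity of Guo, Shamai and Verd\'u~\cite{gsv}, applied conditionally, states that for any pair $(X, V)$ with $\E \norm{X}^2 < \infty$,
\begin{equation}
  \label{eq:immse}
  I \big( X ; \sqrt t X + Z \mid V \big)
  = \frac12 \int_0^t \mmse \big( X \mid \sqrt r X + Z, V \big) \, \di r \, .
\end{equation}
Thus $I_\nu' (s) = s M_\nu (s)$.
As $I_\nu (s) = O (\log s)$ at infinity, an integration by parts gives, for $a > 0$,
\begin{equation}
  \label{eq:parts}
  \frac{I_\nu (a)}{a} + \int_a^\infty M_\nu (s) \, \di s
  = \int_a^\infty \frac{I_\nu (s)}{s^2} \, \di s
  = \int_0^{1/a} I (\Theta ; \Theta + \sigma Z) \, \di \sigma \, .
\end{equation}
We also recall that $I_\nu (1) \leq \int \kl (p_\theta, q) \, \nu (\di \theta)$ for every density $q$, and that mutual information is lower semicontinuous under convergence in distribution~\cite{pw}.

\subsection{Two-sided bound with optimal constants}

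For $c \geq 0$, define
\begin{equation*}
  \Bs_c (A) = \sup_\nu \bigg\{ I_\nu (1) + c \int_1^\infty M_\nu (s) \, \di s \bigg\} \, ,
\end{equation*}
the supremum being over all priors on $A$.

\begin{theorem}[Bayesian characterization of the minimax regret]
  \label{thm:bayes}
  For every $n \geq 1$ and compact $A \subset \R^n$,
  \begin{equation}
    \label{eq:main}
    \Bs_{1/2} (A) \leq \mmr (A) \leq \Bs_1 (A) \, .
  \end{equation}
  The inequality $\Bs_c \leq \mmr$ fails for some set if $c > 1/2$, and the inequality $\mmr \leq \Bs_c$ fails for some set if $c < 1$.
\end{theorem}

The bounds are proved in Sections~\ref{sec:proof-lower} and~\ref{sec:proof-upper}, and their optimality in Sections~\ref{sec:ex-volume} and~\ref{sec:ex-orthogonal}.
When $A$ is finite, the prior in the upper bound is explicit: it is the law of the maximum likelihood estimator when the data have density proportional to $\max_{\theta \in A} p_\theta$.

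By~\eqref{eq:parts}, the functional $\Bs_1$ is an average of mutual informations over a uniformly distributed noise level:
\begin{equation}
  \label{eq:average}
  \Bs_1 (A) = \sup_\nu \int_0^1 I (\Theta ; \Theta + \sigma Z) \, \di \sigma \, .
\end{equation}
It already determines the regret up to a dilation.

\begin{corollary}
  \label{cor:dilation}
  For every compact $A \subset \R^n$, one has $\mmr (A) \leq \Bs_1 (A) \leq \mmr (2 A) \leq 2 \, \mmr (A)$.
\end{corollary}

\begin{proof}
  Only the middle inequality needs proof.
  If $\Theta \sim \nu$, the law of $2 \Theta$ is a prior on $2A$ with information $I_\nu (2 s)$ and Bayes risk $4 M_\nu (2 s)$.
  The lower bound in~\eqref{eq:main} gives
  \begin{equation*}
    \mmr (2 A)
    \geq I_\nu (2) + \int_2^\infty M_\nu
    = I_\nu (1) + \int_1^2 s M_\nu (s) \, \di s + \int_2^\infty M_\nu
    \geq I_\nu (1) + \int_1^\infty M_\nu \, . \qedhere
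  \end{equation*}
\end{proof}

\paragraph{Redundancy and noise correlation.}

Following~\cite{mourtada}, let
\begin{equation*}
  \mred (A) = \inf_q \sup_{\theta \in A} \kl (p_\theta, q) \, ,
  \qquad
  \corr (A) = \sup_{\theta \in A} \E \max_{u \in A} \Big\{ \ip{u - \theta}{Z} - \frac{\norm{u - \theta}^2}{2} \Big\} \, .
\end{equation*}
Both are at most $\mmr (A)$, and~\cite[Corollary~4.2]{mourtada} states that $\mmr (A) \leq 600 \max \{ \mred (A), \corr (A) \}$.
We obtain an additive bound, with no loss in the redundancy term.

\begin{corollary}
  For every compact $A \subset \R^n$,
  \begin{equation*}
    \mmr (A) \leq \mred (A) + 2 \, \corr (A)
    \qquad \text{and} \qquad
    \mmr (A) \leq \int_0^1 \mred (A / \sigma) \, \di \sigma \, .
  \end{equation*}
\end{corollary}

\begin{proof}
  For any prior, $I (\Theta ; \Theta + \sigma Z) \leq \mred (A / \sigma)$, while $\int_1^\infty M_\nu \leq 2 \, \corr (A)$ by~\eqref{eq:area} below.
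  It remains to use~\eqref{eq:main} and~\eqref{eq:average}.
\end{proof}

\section{Comparison theorem and metric characterization}
\label{sec:metric}

\subsection{Comparison theorem for the mutual information}

The Gaussian location family consists of the exponential tilts of the standard Gaussian measure.
The next result says that tilting a measure which is more log-concave yields a less informative channel, whatever the input distribution.

\begin{theorem}[Comparison inequality]
  \label{thm:comparison}
  Let $U : \R^n \to \R$ be convex and let $\xi$ be a random vector in $\R^n$ taking finitely many values.
  Assume that, given $\xi$, the vector $X$ has density proportional to
  \begin{equation*}
    x \mapsto \exp \big( \ip{\xi}{x} - \norm{x}^2 / 2 - U (x) \big) \, .
  \end{equation*}
  Then $I (\xi ; X) \leq I (\xi ; \xi + Z)$.
\end{theorem}

\begin{proof}
  We reveal $X$ gradually, while removing a Gaussian observation of $\xi$ at a rate that compensates for it.
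  For $t \geq 0$ and $u > 0$, let
  \begin{equation*}
    S_t = \sqrt t X + Z' \, , \qquad T_u = \sqrt u \, \xi + Z \, , \qquad J (t, u) = I (\xi ; S_t, T_u) \, .
  \end{equation*}
  Since $J = I (\xi ; S_t) + I (\xi ; T_u \mid S_t)$, identity~\eqref{eq:immse} gives
  \begin{equation}
    \label{eq:du}
    \partial_u J = \tfrac12 \mmse (\xi \mid S_t, T_u) \, .
  \end{equation}
  Next, $S_t$ is independent of $(\xi, T_u)$ given $X$, and $T_u$ is independent of $(X, S_t)$ given $\xi$.
  Expanding $I (\xi, X ; S_t \mid T_u)$ by the chain rule in both orders, we find
  \begin{equation*}
    J = I (\xi ; T_u) + I (X ; S_t \mid T_u) - I (X ; S_t \mid \xi) \, .
  \end{equation*}
  All terms are finite, as $\E \norm{X}^2 < \infty$.
  Write $b_t (\xi, S_t) = \E [X \mid \xi, S_t] = \E [X \mid \xi, S_t, T_u]$.
  By~\eqref{eq:immse} and the Pythagorean theorem,
  \begin{equation}
    \label{eq:dt}
    \partial_t J
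    = \tfrac12 \big\{ \mmse (X \mid S_t, T_u) - \mmse (X \mid S_t, \xi) \big\}
    = \tfrac12 \mmse \big( b_t (\xi, S_t) \mid S_t, T_u \big) \, .
  \end{equation}

  By Bayes' formula, $b_t (\eta, y)$ is the mean of the density proportional to
  \begin{equation*}
    x \mapsto \exp \big( \ip{\eta + \sqrt t y}{x} - (1 + t) \norm{x}^2 / 2 - U (x) \big) \, ,
  \end{equation*}
  which makes sense for all $\eta \in \R^n$.
  The Jacobian matrix of $b_t (\cdot, y)$ is the covariance of this density.
  The Brascamp--Lieb inequality~\cite{bl} bounds it by $(1+t)^{-1} I_n$, so $b_t (\cdot, y)$ is $(1+t)^{-1}$-Lipschitz.
  Let $\xi'$ be a conditionally independent copy of $\xi$ given $(S_t, T_u)$.
  Then~\eqref{eq:dt} and~\eqref{eq:du} yield
  \begin{equation}
    \label{eq:pde}
    \partial_t J
    = \frac14 \E \norm{b_t (\xi, S_t) - b_t (\xi', S_t)}^2
    \leq \frac{\E \norm{\xi - \xi'}^2}{4 (1+t)^2}
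    = \frac{\partial_u J}{(1+t)^2} \, .
  \end{equation}
  Both expectations in~\eqref{eq:pde} are continuous in $(t, u)$: they are integrals of uniformly bounded continuous functions against the density of $(S_t, T_u)$, which is itself continuous in $(t, u)$.
  Hence $J$ is of class $C^1$, and~\eqref{eq:pde} shows that $t \mapsto J (t, 1/(1+t))$ is non-increasing.
  Consequently,
  \begin{equation*}
    I (\xi ; S_t) \leq J \big( t, 1 / (1+t) \big) \leq J (0, 1) = I (\xi ; \xi + Z) \, .
  \end{equation*}
  As $S_t / \sqrt t \to X$ when $t \to \infty$, we conclude by lower semicontinuity.
\end{proof}

\subsection{Metric characterization up to dilation}

For a probability measure $\mu$ on $A$, a point $\theta$ and a scale $\sigma > 0$, set
\begin{equation*}
  \ell_\sigma (\mu, \theta) = - \log \int_A e^{- \norm{\theta - u}^2 / (2 \sigma^2)} \mu (\di u) \geq 0 \, ,
  \qquad
  \Gamma (A) = \inf_\mu \sup_{\theta \in A} \int_0^1 \ell_\sigma (\mu, \theta) \, \di \sigma \, .
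\end{equation*}
The quantity $\ell_\sigma (\mu, \theta)$ is a smoothed version of $- \log \mu (B (\theta, \sigma))$.
The functional $\Gamma$ depends only on the metric space $A$, and it decreases under contractions, as one sees by pushing $\mu$ forward.

\begin{theorem}[Metric characterization of the minimax regret]
  \label{thm:metric}
  For every compact $A \subset \R^n$,
  \begin{equation}
    \label{eq:chain}
    \mmr (A) \leq \Bs_1 (A) \leq \Gamma (A) \leq \Bs_1 (2 A) \leq \mmr (4 A) \leq 4 \, \mmr (A) \, .
  \end{equation}
  Moreover, there are finite sets $A_N$ such that $\Gamma (A_N) / \mmr (A_N) \to 1$.
\end{theorem}

The proof is in Section~\ref{sec:proof-metric}, and the sets $A_N$ are those of Section~\ref{sec:ex-orthogonal}.
At small scales we recover a majorizing measure theorem with explicit constants.

\begin{corollary}
  \label{cor:width}
  For every compact $A \subset \R^n$, inequality~\eqref{eq:width-intro} holds, and
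  \begin{equation*}
    w (A) \leq \sup_\nu \int_0^\infty M_\nu (s) \, \di s
    \leq \inf_\mu \sup_{\theta \in A} \int_0^\infty \ell_\sigma (\mu, \theta) \, \di \sigma
    \leq 4 \, w (A) \, .
  \end{equation*}
\end{corollary}

\begin{proof}
  By a change of variables, $\Bs_1 (t A) / t$ and $\Gamma (t A) / t$ are given by the same formulas as~\eqref{eq:average} and $\Gamma (A)$, with the integrals running over $(0, 1/t)$.
  Both integrands are at most $\diam (A)^2 / (2 \sigma^2)$, so the integrals converge uniformly as $t \to 0$.
  Letting $a \to 0$ in~\eqref{eq:parts} identifies the limit of the first one as $\int_0^\infty M_\nu$.
  Now apply Corollary~\ref{cor:dilation} and~\eqref{eq:chain} to $t A$, divide by $t$, and use that $\mmr (t A) / t \to w (A)$.
\end{proof}

\subsection{Local widths and covering numbers}

We return to the parameters of~\eqref{eq:mourtada}.
The harder half of that estimate follows quickly from the above, with a better constant.

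\begin{corollary}
  \label{cor:fifteen}
  For every compact $A \subset \R^n$, one has $\inf_{r > 0} \{ w_A (r) + \log N (A, r) \} \leq 15 \, \mmr (A)$.
\end{corollary}

\begin{proof}
  We may assume that $A$ is not a point, so that $R = \mmr (A) > 0$.
  Let $r^2 = 24 R$ and $x = e^{-R}$.
  By~\eqref{eq:width-bounds}, $w_A (r) \leq R + r^2 / 2 = 13 R$.
  Let $\nu$ be uniform on a maximal $r$-separated subset of $A$, of cardinality $N \geq N (A, r)$.
  Since $R \geq I_\nu (1)$, Lemma~\ref{lem:pairwise} below gives $x \leq x^3 + (1 - x^3) / N$, that is,
  \begin{equation*}
    N \leq \frac1x + \frac{x}{1 + x} \leq e^R + \frac12 \, .
  \end{equation*}
  If $N \geq 2$, then $\sqrt N \leq N - 1/2 \leq e^R$.
  So $\log N \leq 2 R$ in all cases.
\end{proof}

The functional in~\eqref{eq:mourtada} charges every piece of the cover for the largest local width.
On inhomogeneous sets this is too costly to be absorbed by a dilation (Proposition~\ref{prop:counterexample}).
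The remedy is to consider
\begin{equation*}
  \Lambda (A) = \inf \bigg\{ \log \sum_{i=1}^N e^{w (A_i)} : N \geq 1, \ A = A_1 \cup \dots \cup A_N \bigg\} \, ,
\end{equation*}
which is never larger than the functional in~\eqref{eq:mourtada}.

\begin{theorem}[Characterization by weighted covers]
  \label{thm:cover}
  For every compact $A \subset \R^n$,
  \begin{equation*}
    \mmr (A) \leq \Lambda (A) \leq \mmr (2^{21} A) + \log 2 \, .
  \end{equation*}
\end{theorem}

The proof, given in Section~\ref{sec:proof-cover}, is independent of Theorem~\ref{thm:bayes}, and we did not try to optimize its constants.
Some additive term is needed: if $A$ consists of two distant points, then $\Lambda (A) = \log 2 > \mmr (t A)$ for all $t$.

\subsection{Metric estimates for individual intrinsic volumes}
\label{sec:intrinsic}

Let $K \subset \R^n$ be a convex body and let $v_j = V_j (K / \sqrt{2\pi})$ be its normalized intrinsic volumes.
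By~\cite[Theorem~2.1]{mourtada}, $e^{\mmr (\lambda K)} = \sum_j v_j \lambda^j$.
An estimate up to dilation passes directly to the coefficients of this polynomial.
Compared with~\cite{mourtada26}, the following statement uses a different metric quantity, has explicit constants and needs no symmetry.

\begin{corollary}
  For every convex body $K \subset \R^n$ and $j \geq 1$,
  \begin{equation*}
    v_j^{1/j} \leq \inf_{\lambda > 0} \frac{e^{\Gamma (\lambda K) / j}}{\lambda} \leq 4 c_j \, v_j^{1/j} \, ,
  \end{equation*}
  where $c_j = e \, (j!)^{1/j} / j$ is at most $e$ and tends to $1$ as $j \to \infty$.
\end{corollary}

\begin{proof}
  Let $P (\lambda) = \sum_k v_k \lambda^k$.
  Theorem~\ref{thm:metric} gives $v_j \lambda^j \leq e^{\Gamma (\lambda K)} \leq P (4 \lambda)$, so it suffices to check that $\inf_\lambda P (\lambda) / \lambda^j \leq c_j^j v_j$.
  If $j > \dim K$, both sides vanish.
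  Otherwise, recall that $a_k = k! \, v_k$ is a log-concave sequence~\cite{chevet,mcmullen}, positive exactly for $k \leq \dim K$.
  With $\rho = a_j / a_{j-1}$, this gives $a_k \leq a_j \rho^{k - j}$ for all $k$, whence $P (\lambda) \leq a_j \rho^{-j} e^{\rho \lambda}$.
  Take $\lambda = j / \rho$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Large sets of positive volume}
\label{sec:ex-volume}

Let $\vol_n (A) > 0$ and let $\nu$ be uniform on $t A$.
Adding independent noise increases the differential entropy $h$, so
\begin{equation*}
  I_\nu (s) = h (s \Theta + Z) - h (Z) \geq n \log s + \log \vol_n \big( t A / \sqrt{2\pi} \big) - n / 2 \, .
\end{equation*}
For $c \in [0, 1]$, identity~\eqref{eq:parts} gives $I_\nu (1) + c \int_1^\infty M_\nu = (1 - c) I_\nu (1) + c \int_1^\infty I_\nu (s) s^{-2} \di s$.
Since $\int_1^\infty s^{-2} \log s \, \di s = 1$, we deduce from~\eqref{eq:large-scale} that, as $t \to \infty$,
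\begin{equation}
  \label{eq:ex-volume}
  \Bs_c (t A) \geq \mmr (t A) + n (c - 1/2) + o (1) \, .
\end{equation}
Hence the coefficient $1/2$ in Theorem~\ref{thm:bayes} is optimal, even for segments.
Moreover $\mmr (t A) - \Bs_{1/2} (t A) \to 0$, so that the lower bound recovers the asymptotic expansion~\eqref{eq:large-scale} including its constant term.

\subsection{Orthonormal systems}
\label{sec:ex-orthogonal}

Let $A_N = \{ 0, e_1, \dots, e_N \} \subset \R^N$.
Then $w (A_N) \sim \sqrt{2 \log N}$, and the same holds for $\mmr (A_N)$ by~\eqref{eq:width-bounds}.
Let $\mu$ give mass $1/2$ to the origin and $1 / (2N)$ to each $e_i$.
For every $\theta \in A_N$, one has $\ell_\sigma (\mu, \theta) \leq \log 2 + \min \{ 1 / (2 \sigma^2), \log N \}$.
Integrating in $\sigma$,
\begin{equation*}
  \mmr (A_N) \leq \Bs_1 (A_N) \leq \Gamma (A_N) \leq \log 2 + \sqrt{2 \log N} \, .
\end{equation*}
These three quantities are therefore equivalent as $N \to \infty$.
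Since $I_\nu (1) \leq \E \norm{\Theta}^2 / 2 \leq 1/2$ for every prior, $\Bs_c (A_N) \leq 1/2 + c \, \Bs_1 (A_N)$.
If $c < 1$, this is smaller than $\mmr (A_N)$ for large $N$, so the coefficient $1$ in Theorem~\ref{thm:bayes} is optimal.
The range $\sigma > 1$ contributes at most $1$ to $\int_0^\infty \ell_\sigma (\mu, \theta) \, \di \sigma$, so the first two inequalities of Corollary~\ref{cor:width} are also asymptotically attained.

\subsection{Euclidean balls}

Let $\nu$ be uniform on $B_2^n$.
The entropy power inequality gives $I_\nu (s) \geq \frac n2 \log (1 + \tau_n s^2)$, where $\tau_n = \vol_n (B_2^n)^{2/n} / (2 \pi e) \sim 1/n$.
As $\int_0^\infty x^{-2} \log (1 + x^2) \, \di x = \pi$ and $\mmr (B_2^n) \leq w (B_2^n) \leq \sqrt n$, we obtain
\begin{equation}
  \label{eq:ex-ball}
  \liminf_{n \to \infty} \frac{\Bs_1 (B_2^n)}{\mmr (B_2^n)} \geq \frac{\pi}{2} \, .
\end{equation}

\begin{remark}[What remains open]
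  The coefficients in~\eqref{eq:main} are optimal, but we have not determined the best constants in the consequences that use $\Bs_1$ on both sides.
  By Corollary~\ref{cor:dilation} and~\eqref{eq:ex-ball}, the least $C$ such that $\Bs_1 (A) \leq C \, \mmr (A)$ for all $A$ lies in $[\pi / 2, 2]$.
  By~\eqref{eq:large-scale} and~\eqref{eq:ex-volume}, the least $C$ such that $\Bs_1 (A) \leq \mmr (C A)$ for all $A$ lies in $[\sqrt e, 2]$.
  We suspect that the lower endpoints are the true values, but have no proof.
  Nor do we claim that the constant $4$ in Theorem~\ref{thm:metric} is optimal.
\end{remark}

\subsection{An inhomogeneous set}
\label{sec:counterexample}

Finally, we show that~\eqref{eq:mourtada} cannot be upgraded to~\eqref{eq:dilation}, even with an additive constant.

\begin{proposition}
  \label{prop:counterexample}
  For every $C \geq 1$, there exist $n$ and a compact set $A \subset \R^n$ such that
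  \begin{equation*}
    \inf_{r > 0} \big\{ w_A (r) + \log N (A, r) \big\} > \mmr (C A) + C \, .
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $v = 2 (C + 1)$, $m = \lceil e^{C v} \rceil$ and $D = \sqrt{2\pi} (\log m + v)$.
  Choose $n$ so large that $n \log 2 \geq \log m + v$ and $\eps = v / w (B_2^n) \leq 1$, and let
  \begin{equation*}
    A = \eps B_2^n \cup \big\{ (1 + k D) e_1 : 1 \leq k \leq m \big\} \, .
  \end{equation*}
  By subadditivity and~\eqref{eq:width-bounds}, $\mmr (C A) \leq \log (e^{C v} + m) \leq \log m + \log 2$.
  If $r \leq \eps / 2$, then $N (A, r) \geq 2^n$ by a volume comparison.
  If $\eps / 2 < r < D$, then $w_A (r) \geq v / 2$ and $N (A, r) \geq m$.
  If $r \geq D$, a ball of radius $r$ centered in $A$ contains two points at distance $D$, so $w_A (r) \geq D / \sqrt{2\pi}$.
  In each case, $w_A (r) + \log N (A, r) \geq \log m + C + 1$.
\end{proof}

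\section{Proof of Theorems~\ref{thm:bayes}, \ref{thm:metric} and~\ref{thm:cover}}
\label{sec:proofs}

For a compact set $A$, we let $\Pi_A (y)$ be the lexicographically smallest among the points of $A$ nearest to $y$; this is a Borel function of $y$.
For a probability measure $\nu$, we write $p_\nu = \int p_\theta \, \nu (\di \theta)$.

\subsection{Lower bound on the regret}
\label{sec:proof-lower}

Fix a prior $\nu$ and let $Y = \Theta + Z$, which has density $p_\nu$.
Let $\bar p = \max_{u \in A} p_u$ and, for $s > 0$,
\begin{equation*}
  \Phi (s) = \max_{u \in A} \Big\{ \ip{u - \Theta}{Z} - \frac s2 \norm{u - \Theta}^2 \Big\} \, .
\end{equation*}
By~\eqref{eq:shtarkov} and Jensen's inequality,
\begin{equation}
  \label{eq:jensen}
  \mmr (A)
  = \log \E \frac{\bar p (Y)}{p_\nu (Y)}
  \geq \E \log \frac{p_\Theta (Y)}{p_\nu (Y)} + \E \log \frac{\bar p (Y)}{p_\Theta (Y)}
  = I_\nu (1) + \E \, \Phi (1) \, .
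\end{equation}
For the last term we follow~\cite{pz,zadik}.
The function $\Phi$ is convex and $0 \leq \Phi (s) \leq \norm{Z}^2 / (2 s)$.
The maximum that defines it is attained at $\widehat \Theta_s = \Pi_A (\Theta + Z / s)$, so $\Phi' (s) = - \norm{\widehat \Theta_s - \Theta}^2 / 2$ wherever $\Phi$ is differentiable.
As $\widehat \Theta_s$ is a function of $s \Theta + Z$, its risk is at least $M_\nu (s)$.
By Tonelli's theorem,
\begin{equation}
  \label{eq:area}
  \corr (A) \geq \E \, \Phi (1)
  = \frac12 \int_1^\infty \E \norm{\widehat \Theta_s - \Theta}^2 \, \di s
  \geq \frac12 \int_1^\infty M_\nu (s) \, \di s \, .
\end{equation}
Together with~\eqref{eq:jensen}, this proves that $\mmr (A) \geq \Bs_{1/2} (A)$.

\subsection{Upper bound on the regret}
\label{sec:proof-upper}

It suffices to treat a finite set $A = \{ \theta_1, \dots, \theta_N \}$ of distinct points.
Write $p_i = p_{\theta_i}$, let $C_i = \{ y : \Pi_A (y) = \theta_i \}$ be the Voronoi cells, and define a prior by
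\begin{equation*}
  \nu_i = e^{- \mmr (A)} \int_{C_i} p_i > 0 \, .
\end{equation*}
These weights sum to $1$ by~\eqref{eq:shtarkov}.
Let $H = - \sum_i \nu_i \log \nu_i$.
For $\alpha \geq 1$ and $a \in \R^N$, set
\begin{equation*}
  g_{\alpha, a} = \bigg( \sum_{i=1}^N e^{\alpha a_i} p_i^\alpha \bigg)^{1 / \alpha} ,
  \qquad
  L (\alpha, a) = \log \int_{\R^n} g_{\alpha, a} - \sum_{i=1}^N \nu_i a_i - \frac{H}{\alpha} \, ,
  \qquad
  F (\alpha) = \inf_a L (\alpha, a) \, .
\end{equation*}

\paragraph{Endpoints.}

The choice $a_i = \log \nu_i$ shows that $F (1) \leq 0$.
On the other hand, $g_{\alpha, a} \geq e^{a_i} p_i$ on $C_i$, so that
\begin{equation}
  \label{eq:endpoint}
  L (\alpha, a)
  \geq \mmr (A) + \bigg\{ \log \sum_i \nu_i e^{a_i} - \sum_i \nu_i a_i \bigg\} - \frac H\alpha
  \geq \mmr (A) - \frac H\alpha \, .
\end{equation}
Adding a constant to all the $a_i$ does not change $L$.
When $\max_i a_i = 0$, the term in braces is at least $\log \min_i \nu_i + \sum_i \nu_i |a_i|$.
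Hence the infimum defining $F (\alpha)$ is attained.

\paragraph{Derivatives.}

To $(\alpha, a)$ we associate a pair $(\Theta, X)$ as follows: $X$ has density proportional to $g = g_{\alpha, a}$, and
\begin{equation*}
  \P (\Theta = \theta_i \mid X = x) = \rho_i (x) = e^{\alpha a_i} p_i (x)^\alpha / g (x)^\alpha \, .
\end{equation*}
A direct computation gives $\partial_{a_i} \log g = \rho_i$ and $\partial_\alpha \log g = \alpha^{-2} \sum_i \rho_i \log \rho_i$.
These are bounded and $g \leq \sum_i e^{a_i} p_i$, so we may differentiate under the integral sign:
\begin{equation}
  \label{eq:derivatives}
  \partial_{a_i} L = \P (\Theta = \theta_i) - \nu_i \, ,
  \qquad
  \partial_\alpha L = \frac{H - H (\Theta \mid X)}{\alpha^2} \, ,
\end{equation}
where $H (\Theta \mid X)$ is the conditional Shannon entropy.
In particular $|\partial_\alpha L| \leq \log N$, so $F$ is Lipschitz.

Let $\alpha > 1$ be a point of differentiability of $F$, and let $a$ minimize $L (\alpha, \cdot)$.
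By~\eqref{eq:derivatives}, the corresponding $\Theta$ has law $\nu$.
Since $F \leq L (\cdot, a)$ with equality at $\alpha$, we get
\begin{equation}
  \label{eq:envelope}
  F' (\alpha) = \partial_\alpha L (\alpha, a) = \frac{I (\Theta ; X)}{\alpha^2} \, .
\end{equation}

\paragraph{Comparison with the Gaussian channel.}

Let $\varphi$ denote the standard Gaussian density.
Since $p_i (x) = \varphi (x) e^{\ip{\theta_i}{x} - \norm{\theta_i}^2 / 2}$, we have $g = \varphi \, e^{V}$, where
\begin{equation*}
  V (x) = \frac1\alpha \log \sum_{i=1}^N \exp \Big( \alpha \big[ \ip{\theta_i}{x} + a_i - \norm{\theta_i}^2 / 2 \big] \Big)
\end{equation*}
is convex.
Given $\Theta = \theta_i$, the density of $X$ is proportional to $p_i^\alpha g^{1 - \alpha}$, hence to
\begin{equation*}
  \exp \big( \ip{\alpha \theta_i}{x} - \norm{x}^2 / 2 - (\alpha - 1) V (x) \big) \, .
\end{equation*}
Theorem~\ref{thm:comparison}, applied with $\xi = \alpha \Theta$ and $U = (\alpha - 1) V$, gives $I (\Theta ; X) \leq I_\nu (\alpha)$.
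Integrating~\eqref{eq:envelope} and using the endpoint bounds, we find that for all $\alpha \geq 1$,
\begin{equation*}
  \mmr (A) - \frac H\alpha \leq F (\alpha) \leq \int_1^\alpha \frac{I_\nu (s)}{s^2} \, \di s \, .
\end{equation*}
Letting $\alpha \to \infty$ and using~\eqref{eq:parts} yields $\mmr (A) \leq I_\nu (1) + \int_1^\infty M_\nu \leq \Bs_1 (A)$.
\qed

\subsection{Majorizing measure characterization (Theorem~\ref{thm:metric})}
\label{sec:proof-metric}

We need two known bounds on the mutual information in terms of pairwise distances, which go back to Haussler and Opper~\cite{ho}; see also~\cite{kt}.
We include their short proofs.

\begin{lemma}
  \label{lem:pairwise}
  For all probability measures $\nu, \mu$ on $A$ and all $\sigma > 0$, with $\Theta \sim \nu$,
  \begin{equation*}
    \E \, \ell_{2 \sigma} (\nu, \Theta) \leq I (\Theta ; \Theta + \sigma Z) \leq \E \, \ell_\sigma (\mu, \Theta) \, .
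  \end{equation*}
\end{lemma}

\begin{proof}
  By scaling, assume that $\sigma = 1$.
  For the upper bound, $I_\nu (1) \leq \int \kl (p_\theta, p_\mu) \, \nu (\di \theta)$, and
  \begin{equation*}
    \kl (p_\theta, p_\mu)
    = - \E \log \int e^{\ip{u - \theta}{Z} - \norm{u - \theta}^2 / 2} \mu (\di u)
    \leq \ell_1 (\mu, \theta)
  \end{equation*}
  by Jensen's inequality, the logarithm of the integral being convex in $Z$.
  For the lower bound, let $f = \int \sqrt{p_u} \, \nu (\di u)$ and $Y = \Theta + Z$, and write
  \begin{equation*}
    I_\nu (1) = - \E \log \frac{f (Y)}{\sqrt{p_\Theta (Y)}} - \E \log \frac{p_\nu (Y)}{f (Y) \sqrt{p_\Theta (Y)}} \, .
  \end{equation*}
  The second ratio has expectation $1$.
  Given $\Theta = \theta$, the first one has expectation $e^{- \ell_2 (\nu, \theta)}$, because $\int \sqrt{p_u p_\theta} = e^{- \norm{u - \theta}^2 / 8}$.
  Jensen's inequality concludes.
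\end{proof}

Write $G (\mu, \theta) = \int_0^1 \ell_\sigma (\mu, \theta) \, \di \sigma$.
The upper bound of Lemma~\ref{lem:pairwise} and~\eqref{eq:average} show that $\Bs_1 (A) \leq \Gamma (A)$.
In view of Corollary~\ref{cor:dilation}, it only remains to prove that $\Gamma (A) \leq \Bs_1 (2 A)$.
The lower bound of Lemma~\ref{lem:pairwise} gives, for every prior $\nu$ on $A$,
\begin{equation}
  \label{eq:diagonal}
  \int G (\nu, \theta) \, \nu (\di \theta)
  \leq \int_0^1 I (2 \Theta ; 2 \Theta + \sigma Z) \, \di \sigma
  \leq \Bs_1 (2 A) \, .
\end{equation}

\paragraph{Finite sets.}

The map $G (\cdot, \theta)$ is convex, and finite at measures of full support.
Hence the set of $x \in \R^A$ such that $x_\theta \geq G (\mu, \theta)$ for all $\theta$, for some $\mu$ of full support, is nonempty and convex.
It does not meet the open orthant $\{ x : \max_\theta x_\theta < \Gamma (A) \}$.
A separating hyperplane provides a probability vector $\nu$ such that $\sum_\theta \nu_\theta G (\mu, \theta) \geq \Gamma (A)$ for all $\mu$ of full support.
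Take for $\mu$ the mixture of $\nu$ and of the uniform measure, with weights $1 - \eps$ and $\eps$.
Then $G (\mu, \theta) \leq G (\nu, \theta) - \log (1 - \eps)$.
Letting $\eps \to 0$ and using~\eqref{eq:diagonal} gives $\Gamma (A) \leq \Bs_1 (2 A)$.

\paragraph{Compact sets.}

Let $(A^{(k)})$ be an increasing sequence of finite subsets with union dense in $A$.
By the finite case, there are measures $\mu_k$ with $G (\mu_k, \cdot) \leq \Bs_1 (2 A) + 1/k$ on $A^{(k)}$.
Along a subsequence, $\mu_k$ converges weakly to a probability measure $\mu$ on $A$.
Given $\theta \in A$, choose $\theta_k \in A^{(k)}$ tending to $\theta$.
Then $\ell_\sigma (\mu_k, \theta_k) \to \ell_\sigma (\mu, \theta)$ for each $\sigma > 0$, and Fatou's lemma gives $G (\mu, \theta) \leq \Bs_1 (2 A)$.
\qed

\subsection{Weighted covers (Theorem~\ref{thm:cover})}
\label{sec:proof-cover}

The inequality $\mmr (A) \leq \Lambda (A)$ follows, as in~\cite{mourtada}, from the subadditivity of $e^{\mmr}$ and~\eqref{eq:width-bounds}.
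For the converse, let $T = 2^{21} A$.
We cover $T$ by balls whose radii are local versions of the fixed point used in~\cite{mourtada}, and show that their contributions to Shtarkov's integral add up.

\paragraph{Choice of the cover.}

For $\theta \in T$ and $r \geq 0$, let $h_{\theta, r} (z) = \max_{u \in T \cap B (\theta, r)} \ip{u - \theta}{z}$.
This function is $r$-Lipschitz, and its Gaussian mean is $\omega_\theta (r) = w (T \cap B (\theta, r))$.
By Gaussian concentration~\cite[Theorems~5.5 and~5.6]{blm}, for $\lambda, x, r > 0$,
\begin{equation}
  \label{eq:concentration}
  \E e^{\lambda h_{\theta, r} (Z)} \leq e^{\lambda \omega_\theta (r) + \lambda^2 r^2 / 2} \, ,
  \qquad
  \P \big( h_{\theta, r} (Z) \geq \omega_\theta (r) + x \big) \leq e^{- x^2 / (2 r^2)} \, .
\end{equation}
Let $r (\theta) = \sup \{ r \geq 0 : \omega_\theta (r) \geq r^2 / 16 \}$, which is at most $4 \sqrt{w (T)}$.
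Since $\omega_\theta$ is non-decreasing, $\omega_\theta (r) \leq r^2 / 16$ for all $r \geq r (\theta)$, with equality at $r = r (\theta)$.

Apply Vitali's covering lemma to the balls of center $\theta \in T$ and radius $32 (1 + r (\theta))$.
Writing $r_i = r (\theta_i)$ and $R_i = 32 (1 + r_i)$, we obtain disjoint balls $B (\theta_i, R_i)$ such that the sets $T_i = T \cap B (\theta_i, 5 R_i)$ cover $T$.
There are finitely many of them, as $T$ is bounded and $R_i \geq 32$.
Moreover $w (T_i) \leq 25 R_i^2 / 16 \leq 3200 (1 + r_i^2)$.
The sets $2^{-21} T_i$ thus have width at most $(1 + r_i^2) / 512$, and
\begin{equation}
  \label{eq:cover-upper}
  e^{\Lambda (A)} \leq e^{1/512} \sum_i e^{r_i^2 / 512} \, .
\end{equation}

\paragraph{Localization.}

The sets $E_i = \{ y : \Pi_T (y) \in B (\theta_i, R_i) \}$ are disjoint.
Suppose that $\theta_i + z \notin E_i$ and let $u = \Pi_T (\theta_i + z)$.
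Then $\norm{u - \theta_i} > R_i$ and $\ip{u - \theta_i}{z} \geq \norm{u - \theta_i}^2 / 2$.
With $t_k = 2^k R_i$, there is $k \geq 1$ such that $t_k / 2 < \norm{u - \theta_i} \leq t_k$, and then $h_{\theta_i, t_k} (z) \geq t_k^2 / 8 \geq \omega_{\theta_i} (t_k) + t_k^2 / 16$.
By~\eqref{eq:concentration},
\begin{equation*}
  \P (\theta_i + Z \notin E_i) \leq \sum_{k \geq 1} e^{- t_k^2 / 512} \leq 2 e^{- 8 (1 + r_i)^2} \, .
\end{equation*}

\paragraph{Contribution of each ball.}

Let $S_i = T \cap B (\theta_i, r_i)$ and
\begin{equation*}
  f_i (z) = \max_{u \in S_i} \frac{p_u (\theta_i + z)}{p_{\theta_i} (\theta_i + z)} \leq e^{h_{\theta_i, r_i} (z)} \, .
\end{equation*}
By monotonicity under dilations, \eqref{eq:width-bounds} and the equality $w (S_i) = r_i^2 / 16$,
\begin{equation*}
  \log \E f_i (Z) = \mmr (S_i) \geq \mmr (S_i / 16) \geq \frac{r_i^2}{256} - \frac{r_i^2}{512} = \frac{r_i^2}{512} \, .
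\end{equation*}
Also $\E f_i (Z)^2 \leq e^{4 r_i^2}$ by~\eqref{eq:concentration}, so the Cauchy--Schwarz inequality gives
\begin{equation*}
  \E \big[ f_i (Z) \mathbf 1 (\theta_i + Z \notin E_i) \big] \leq \sqrt 2 \, e^{2 r_i^2 - 4 (1 + r_i)^2} \leq \frac14 \, .
\end{equation*}
Summing over the disjoint sets $E_i$,
\begin{equation*}
  e^{\mmr (T)}
  \geq \sum_i \int_{E_i} \max_{u \in S_i} p_u
  = \sum_i \E \big[ f_i (Z) \mathbf 1 (\theta_i + Z \in E_i) \big]
  \geq \frac34 \sum_i e^{r_i^2 / 512} \, .
\end{equation*}
Comparing with~\eqref{eq:cover-upper}, we conclude that $e^{\Lambda (A)} \leq \frac43 e^{1/512} e^{\mmr (T)} \leq 2 e^{\mmr (T)}$.
\qed

\end{document}
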